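\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{On counting nonzeros in a finite grid by one division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalized Alon--F\"uredi Theorem of Bishnoi, Clark, Potukuchi and Schmitt determines the least number of nonzeros that a polynomial can have in a finite grid, given its total degree and bounds on its degree in each variable. We prove it, over any commutative ring under their Condition (D), by a single induction. Divide by $t_j-c$, where $x_j=c$ is a slice of the grid with the fewest nonzeros; keep the remainder if it is nonzero, and the quotient otherwise. The proof uses no leading coefficients or monomial orders, and it does not assume the bound on the number of roots of a polynomial in one variable. The same step proves the original Alon--F\"uredi Theorem without reducing the polynomial modulo the grid. We close with a comparison to earlier proofs.
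\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}
Let $R$ be a commutative ring with $1\neq 0$, and write $[n]=\{1,\dots,n\}$ and $R[\underline t]=R[t_1,\dots,t_n]$. A \textbf{finite grid} is a product $A=A_1\times\dots\times A_n$ of nonempty finite subsets of $R$. We always write $a_i=\#A_i$. The grid satisfies \textbf{Condition (D)} if no difference of two distinct elements of the same $A_i$ is a zero divisor. This is automatic in a domain, and it passes to subgrids. The set of \textbf{nonzeros} of $f\in R[\underline t]$ in $A$ is
\[ \U_A(f)=\{x\in A\mid f(x)\neq 0\}. \]
The function $\mm$ in the next two theorems is defined in \S\ref{sec:bins}.

\subsection{The Generalized Alon--F\"uredi Theorem}
While studying coverings of the cube by hyperplanes, Alon and F\"uredi showed that a polynomial of low degree with one nonzero in a grid must have many. They worked over a field \cite[Thm.~5]{AF}, and the extension to rings is due to Clark \cite[Thm.~2.2]{Clark}.

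\begin{thm}[Alon--F\"uredi Theorem]\label{thm:AF}
If the finite grid $A\subset R^n$ satisfies Condition (D) and $f\in R[\underline t]$ has a nonzero in $A$, then
\[ \#\U_A(f)\geq \mm\Big(a_1,\dots,a_n;1,\dots,1;\sum_{i=1}^n a_i-\deg f\Big). \]
\end{thm}

Other proofs over fields were found by Ball and Serra \cite{BS}, by L\'opez, Renter\'ia-M\'arquez and Villarreal \cite{LRV} and by Carvalho \cite{Carvalho}. Bishnoi, Clark, Potukuchi and Schmitt then brought in the degrees in the separate variables. Their main result \cite[Thm.~1.2]{BCPS} is the subject of this note.

\begin{thm}[Generalized Alon--F\"uredi Theorem]\label{thm:main}
Suppose that the finite grid $A\subset R^n$ satisfies Condition (D), and let $b_1,\dots,b_n$ be integers with $1\leq b_i\leq a_i$. Every nonzero $f\in R[\underline t]$ with $\deg_{t_i}f\leq a_i-b_i$ for all $i\in[n]$ satisfies
\[ \#\U_A(f)\geq \mm\Big(a_1,\dots,a_n;b_1,\dots,b_n;\sum_{i=1}^n a_i-\deg f\Big). \]
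For each integer $d$ with $0\leq d\leq\sum_{i=1}^n(a_i-b_i)$, equality holds for some such $f$ of degree $d$.
\end{thm}

The proof in \cite{BCPS} is an induction on $n$ through leading coefficients. Rote \cite{Rote} reorganized this argument around the lexicographically largest monomial, and his is the simplest earlier proof known to us. Xu, Kan and Han \cite[Thm.~6.2]{XKH} use a punctured Nullstellensatz. Over a field the theorem also follows from the footprint bound of Gr\"obner basis theory; see Geil \cite[\S2]{Geil}, who credits this observation to Bishnoi.

Our proof is modelled on Micha\l ek's proof of the Combinatorial Nullstellensatz \cite{Michalek}. He divides by a linear factor $t_j-c$, with $c\in A_j$ arbitrary, and finds one nonzero. We observe that if $c$ is chosen well, the same division counts the nonzeros. The two cases that arise also occur in a proof of the Schwartz--Zippel bound given in \cite[Lemma~3.3]{LRV}, which is adapted there from Schmidt \cite[Lemma~3A, p.~147]{Schmidt}.

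In \S\ref{sec:prelim} we define $\mm$ and write out the division. In \S\ref{sec:proof} we prove Theorem~\ref{thm:main}, and in \S\ref{sec:AF} we prove Theorem~\ref{thm:AF}. No result from the literature is used. In \S\ref{sec:compare} we say what has been simplified and what has been borrowed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Balls in Prefilled Bins}\label{sec:bins}
Take integers $1\leq b_i\leq a_i$ for $i\in[n]$ and an integer $N$ with $\sum_i b_i\leq N\leq\sum_i a_i$. As in \cite{BCPS}, a \textbf{distribution} is a tuple $y\in\Z^n$ with $b_i\leq y_i\leq a_i$ for all $i$ and $\sum_i y_i=N$. One thinks of $N$ balls in $n$ bins, where bin $i$ has capacity $a_i$ and starts with $b_i$ balls. Distributions exist, since balls can be added one at a time. Put
\[ \mm(a_1,\dots,a_n;b_1,\dots,b_n;N)=\min_y\, y_1\cdots y_n, \]
the minimum being over all distributions. For $N<\sum_i b_i$ the value is defined to be $b_1\cdots b_n$; this matters only in Theorem~\ref{thm:AF}.

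\subsection{Division by a Linear Factor}
Let $f\in R[\underline t]$, $j\in[n]$ and $c\in R$. Write $f=\sum_k f_kt_j^k$, where the $f_k$ do not involve $t_j$. Then
\begin{equation}\label{eq:div}
f=(t_j-c)\,q+r,
\end{equation}
where
\[ q=\sum_{k\geq1}f_k\,(t_j^{k-1}+ct_j^{k-2}+\dots+c^{k-1}),\qquad r=\sum_{k\geq 0}f_k\,c^k. \]
Thus $r$ does not involve $t_j$, and every monomial of $r$ or of $t_jq$ divides a monomial of $f$.

\section{Proof of the Generalized Alon--F\"uredi Theorem}\label{sec:proof}

\subsection{The Statement to Be Proved}
Fix positive integers $b_1,\dots,b_n$ and an integer $N\geq\sum_i b_i$. These will not change during the induction, so we abbreviate
\[ \mm(A)=\mm(a_1,\dots,a_n;b_1,\dots,b_n;N). \]
We show that $\#\U_A(f)\geq\mm(A)$ whenever $A$ satisfies Condition (D), $f\neq0$, and
\begin{equation}\label{eq:hyp}
\deg_{t_i}f\leq a_i-b_i\quad\text{for all } i\in[n],\qquad \deg f\leq\sum_{i=1}^n a_i-N.
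\end{equation}
Since degrees are non-negative, \eqref{eq:hyp} ensures that $\mm(A)$ is defined. The bound in Theorem~\ref{thm:main} is the case $N=\sum_i a_i-\deg f$, which is allowed because $\deg f\leq\sum_i\deg_{t_i}f\leq\sum_i(a_i-b_i)$.

\subsection{Proof of the Bound}\label{sec:bound}
We use induction on $\sum_i\deg_{t_i}f$. If $f$ is constant, then $\#\U_A(f)=a_1\cdots a_n\geq\mm(A)$. Otherwise some variable $t_j$ occurs in $f$. Choose $c\in A_j$ so that the slice $\{x\in A\mid x_j=c\}$ contains as few nonzeros of $f$ as possible, and write $f=(t_j-c)q+r$ as in \eqref{eq:div}.

\smallskip
\noindent\textit{Case 1: $r\neq0$.} The polynomial $r$ agrees with $f$ on the chosen slice and does not involve $t_j$. So on each of the $a_j$ parallel slices it has at most as many nonzeros as $f$. The pair $(A,r)$ satisfies \eqref{eq:hyp}, and induction gives
\[ \#\U_A(f)\geq\#\U_A(r)\geq\mm(A). \]

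\noindent\textit{Case 2: $r=0$.} Then $f=(t_j-c)q$ with $q\neq0$. Delete $c$ from $A_j$ to get a grid $A'$; it is nonempty because $a_j\geq b_j+\deg_{t_j}f\geq2$. Condition (D) gives $\U_A(f)=\U_{A'}(q)$. The pair $(A',q)$ satisfies \eqref{eq:hyp}, as $a_j$, the degree in $t_j$ and the total degree have each dropped by one. Induction gives
\[ \#\U_A(f)=\#\U_{A'}(q)\geq\mm(A')\geq\mm(A), \]
the last step because a distribution for $A'$ is also one for $A$. \qed

\begin{example}
Take $f=t_1^2-t_1t_2+t_2^2-1$ on $A=\{-1,0,1\}^2\subset\Z^2$, an example from \cite[\S4]{Rote}. Each slice $x_1=c$ contains one nonzero, so we may divide by $t_1$ and keep the remainder $t_2^2-1$. Two applications of Case 2 then leave the constant $1$ on the grid $\{-1,0,1\}\times\{0\}$. Its side lengths $(3,1)$ form a distribution attaining $\mm(3,3;1,1;4)=3=\#\U_A(f)$.
\end{example}

\subsection{Sharpness of the Bound}
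For completeness we recall the construction of \cite[\S3.3]{BCPS}. Given $d$, put $N=\sum_i a_i-d$ and let $y$ be a distribution of least product. Pick $B_i\subset A_i$ with $\#B_i=y_i$, and set
\[ f=\prod_{i=1}^n\ \prod_{c\in A_i\setminus B_i}(t_i-c). \]
The monomial $\prod_i t_i^{a_i-y_i}$ has coefficient $1$ in $f$, and every monomial of $f$ divides it. Hence $\deg f=d$ and $\deg_{t_i}f=a_i-y_i\leq a_i-b_i$. By Condition (D) we have $\U_A(f)=B_1\times\dots\times B_n$, which has $y_1\cdots y_n=\mm(A)$ elements. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The Alon--F\"uredi Theorem Without Grid Reduction}\label{sec:AF}

Theorem~\ref{thm:AF} places no restriction on the degrees in the separate variables. To deduce it from Theorem~\ref{thm:main}, one first reduces $f$ modulo the polynomials $\prod_{c\in A_i}(t_i-c)$; see \cite[\S\S2.2--2.3]{BCPS}. That step can be skipped if we ask whether the remainder vanishes on the grid, rather than whether it is the zero polynomial.

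\begin{proof}[Proof of Theorem~\ref{thm:AF}]
If $\sum_i a_i-\deg f<n$, the asserted bound is $1$, which holds by hypothesis. So fix $b_1=\dots=b_n=1$ and $N\geq n$. It suffices to show that $\#\U_A(f)\geq\mm(A)$ whenever $A$ satisfies Condition (D), $\U_A(f)\neq\emptyset$ and $\deg f\leq\sum_i a_i-N$.

We again use induction on $\sum_i\deg_{t_i}f$, the constant case being as before. For nonconstant $f$ choose $j$, $c$, $q$ and $r$ as in \S\ref{sec:bound}. If $\U_A(r)\neq\emptyset$, induction applies to $(A,r)$ and gives $\#\U_A(f)\geq\#\U_A(r)\geq\mm(A)$. If $\U_A(r)=\emptyset$, then $f$ agrees on $A$ with $(t_j-c)q$. Deleting $c$ from $A_j$, we get $\U_{A'}(q)=\U_A(f)\neq\emptyset$ by Condition (D); in particular $A'$ is nonempty. Since $\deg q\leq\deg f-1$, induction applies to $(A',q)$ and gives $\#\U_A(f)\geq\mm(A')\geq\mm(A)$.
\end{proof}

\section{Connections with Earlier Proofs}\label{sec:compare}

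\subsection{Leading Coefficients and Leading Monomials}
The proof in \cite[\S3.2]{BCPS} has two levels. Repeated division first bounds the number of roots of a polynomial in one variable. An induction on $n$ then applies this bound on each line along which the leading coefficient in $t_n$ is nonzero. Because the number of bins changes, a lemma comparing $\mm$ for $n-1$ and $n$ bins is needed, together with monotonicity in $N$.

Rote avoids the comparison lemma. He shows that a lexicographically largest monomial $t_1^{d_1}\cdots t_n^{d_n}$ with all $d_i<a_i$ forces at least $\prod_i(a_i-d_i)$ nonzeros \cite[Lemma~Q]{Rote}, and he deduces the theorem from this \cite[Thm.~4]{Rote}. The two levels remain. He points this out himself in \cite[\S5.1]{Rote}, contrasting them with the single level of Micha\l ek's argument, which he presents for the existence of a nonzero.

The proof in \S\ref{sec:bound} obtains the sharp count with that single level. Its only algebraic input is the identity \eqref{eq:div}. The one-variable root bound, and the fact that a nonzero polynomial with all $\deg_{t_i}f<a_i$ has a nonzero in $A$, come out as special cases. No intermediate bound has to be compared with $\mm$, since $n$, the $b_i$ and $N$ never change. Rote's proof is already short, so the saving lies in the number of ingredients more than in the number of lines. His Lemma~Q also gives finer information about an individual polynomial, which Theorem~\ref{thm:main} does not need.

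The routes through the footprint bound \cite{Geil} and the punctured Nullstellensatz \cite{XKH} are short once those results are granted, but both need the description of the ideal of polynomials vanishing on a grid.

\subsection{Division and Slicing}
The closest arguments are those of \cite{Michalek} and \cite{LRV}. From Micha\l ek we take the division \eqref{eq:div} and the deletion of $c$ from $A_j$ on passing to the quotient. He also notes that his proof works under Condition (D).

In \cite[Lemma~3.3]{LRV}, either $f$ has a factor $t_1-c$, which is removed, or all of its restrictions to the slices $x_1=c$ are nonzero, and their zeros are summed. This yields the Schwartz--Zippel bound. For the Alon--F\"uredi bound, \cite[Prop.~3.6]{LRV} again removes linear factors and slices, but it carries an explicit formula for the minimum through an induction on $n$, at the cost of a long case analysis. No such formula is available in \cite{BCPS} for general $b_i$.

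What is added here is the choice of $c$ in Micha\l ek's division, together with the hypothesis \eqref{eq:hyp}, which both the quotient and the remainder inherit with the same $b_i$ and $N$. With these, no arithmetic is left to do. We are not aware of an earlier proof of Theorem~\ref{thm:main} in this form.

\end{document}
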